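\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[textwidth=16cm,textheight=22cm,centering]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\vO}{\mathcal{O}}
\newcommand{\idlN}{\mathfrak{N}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Mat}{\mathrm{M}}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\Li}{\mathrm{Li}}

\title[Prime Geodesic Theorem for Quaternion Groups]{Prime Geodesic Theorem for Principal Congruence Quaternion Groups: A Short Proof}
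\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tang, Wu, Yang and Yang proved the prime geodesic theorem with exponent $7/10$ for the principal congruence subgroups of an indefinite quaternion division algebra over $\Q$. We give a short proof without orbital integrals. At the ramified primes the level is only a congruence condition on the trace. Hence Eichler's count of optimal embeddings, followed by inclusion--exclusion, reduces the theorem to congruence subgroups of the modular group.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a lattice $\Gamma < \PSL_2(\R)$. A hyperbolic element $\gamma \in \Gamma$ conjugate to $\pm\mathrm{diag}(u,u^{-1})$, with $u>1$, has norm $N(\gamma) := u^2$. Its centralizer in $\Gamma$ is infinite cyclic. We write $\gamma_0$ for the generator of which $\gamma$ is a positive power, and call $\gamma$ primitive if $\gamma=\gamma_0$. Let $\pi_\Gamma(x)$ be the number of primitive hyperbolic conjugacy classes of norm at most $x$. Summing over all hyperbolic classes, put
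$$ \Psi_\Gamma(x) := \sum_{[\gamma]:\ N(\gamma) \leq x} \Lambda_\Gamma(\gamma), \qquad \Lambda_\Gamma(\gamma) := \frac{\log N(\gamma_0)}{1-N(\gamma)^{-1}}. $$
The classical prime geodesic theorem of Huber and Selberg (see \cite[Theorem 10.5]{Iw02}) gives, for every lattice,
\begin{equation} \label{eq: Weak}
	\Psi_\Gamma(x) \sim x \qquad (x \to \infty).
\end{equation}
The denominator of $\Lambda_\Gamma$ is often omitted, which changes $\Psi_\Gamma(x)$ by $O(\log x)$. The imprimitive classes contribute $O(x^{1/2})$. So for $\theta \geq 1/2$ partial summation shows that the two estimates
\begin{equation} \label{eq: Exp}
	\pi_\Gamma(x) = \Li(x) + O_{\Gamma,\epsilon}(x^{\theta+\epsilon}), \qquad \Psi_\Gamma(x) = x + O_{\Gamma,\epsilon}(x^{\theta+\epsilon}),
\end{equation}
each taken for all $\epsilon>0$, are equivalent. When they hold we say that $\Gamma$ \emph{has exponent} $\theta$.

For $\PSL_2(\Z)$ the trace formula gives the exponent $3/4$. This was lowered to $35/48$ by Iwaniec \cite{Iw84}, to $7/10$ by Luo--Sarnak \cite{LS95}, to $71/102$ by Cai \cite{Cai02}, and to $25/36$ by Soundararajan--Young \cite{SY13}. Luo--Rudnick--Sarnak \cite{LRS95} extended $7/10$ to all congruence subgroups of $\PSL_2(\Z)$. Koyama \cite{Koy98} carried it over to maximal quaternion orders by means of the Jacquet--Langlands correspondence.

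Throughout, $\D$ is an indefinite quaternion division algebra over $\Q$ of discriminant $D$, $\vO_\D$ is a maximal order, and $\idlN$ is a non-zero two-sided ideal of $\vO_\D$. Reduced traces and norms are written $\Tr$ and $\nu$. Let $\Gamma_\D(\idlN)$ be the image in $\PSL_2(\R)$ of
$$ \Gamma_\D^1(\idlN) := \left\{ \gamma \in \vO_\D \ \middle| \ \nu(\gamma)=1, \ \gamma-1 \in \idlN \right\}. $$
Our purpose is to give a short proof of the main theorem of Tang--Wu--Yang--Yang.

\begin{theorem}[{\cite[Theorem 1.1]{TWYY}}] \label{thm: Main}
	For every $\D$ and $\idlN$ as above and every $\epsilon>0$,
	$$ \pi_{\Gamma_\D(\idlN)}(x) = \Li(x) + O(x^{\frac{7}{10}+\epsilon}), \qquad \Psi_{\Gamma_\D(\idlN)}(x) = x + O(x^{\frac{7}{10}+\epsilon}), $$
	where the implied constants depend only on the group and on $\epsilon$.
\end{theorem}

We take from \cite{TWYY} the plan of writing $\Psi_{\Gamma_\D(\idlN)}$ as a linear combination of counting functions of congruence subgroups of $\PSL_2(\Z)$. There the counting functions are converted into adelic orbital integrals. The local integrals are then computed for each step of the congruence filtrations of three local orders and for each type of quadratic algebra, and are matched by formulae that depend on the parity of the level. Acosta Reche \cite{AR1, AR2, AR3} has since treated arbitrary congruence subgroups, with better exponents. His reduction \cite{AR2} to the modular group also matches orbital integrals, and it uses the local matching of \cite{TWYY} as an input.

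None of these local computations is needed for Theorem \ref{thm: Main}. At a prime dividing $D$, ideals are detected by the reduced norm, and
\begin{equation} \label{eq: NormTrace}
	\nu(\gamma-1) = 2 - \Tr(\gamma) \qquad \text{if } \nu(\gamma)=1.
\end{equation}
Thus the ramified part of the level is a single congruence $\Tr(\gamma) \equiv 2 \pmod Q$. The classical comparison between the unit group of $\vO_\D$ and the groups $\Gamma_0(d)$, $d \mid D$, preserves traces, so we may impose this congruence on both sides (\S 2). In $\Gamma_0(d)$ the congruence need not define a subgroup. It is preserved by taking powers, however, so it defines a \emph{union} of subgroups, to which inclusion--exclusion applies (\S 3). Finally \eqref{eq: Weak} identifies the main term, so no index or volume has to be computed (\S 4).

The tools themselves are old. The comparison without level, that is, the case $\idlN=\vO_\D$ of Proposition \ref{prop: Match}, rests on Eichler's work \cite{Ei55} and was carried out by Bolte--Johansson \cite{BJ99}. The description of geodesics by quadratic orders is found in Sarnak \cite{Sa82}, and for congruence subgroups in Hashimoto \cite{Ha07}. Formula \eqref{eq: Cover} is the Artin formalism for coverings \cite{VZ83}, and Lemma \ref{lem: Union} combines it with an elementary case of Artin induction. A similar combination is used in \cite[\S 2]{AR1} to reduce class functions to characters. What we add is the observation that, through \eqref{eq: NormTrace}, these tools handle every $\idlN$ at once.

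\section{A Matching of Hyperbolic Classes}

\subsection{Optimal Embeddings}

Let $\B$ be an indefinite quaternion algebra over $\Q$ of discriminant $D_\B$. We allow $\B=\Mat_2(\Q)$, where $D_\B=1$. For an order $\vO \subset \B$, let $\vO^1$ be its group of elements of norm one, and put $\Gamma_\vO := \vO^1/\{\pm 1\} < \PSL_2(\R)$. We shall only use $\vO_\D$ and the Eichler orders
$$ \vO_d := \begin{pmatrix} \Z & \Z \\ d\Z & \Z \end{pmatrix}, \qquad d \mid D. $$
Their groups are denoted by $\Gamma_\D$ and $\Gamma_0(d)$.

Let $L$ be an order in a real quadratic field $\E$. Write $\Op(L,\vO)$ for the set of \emph{optimal embeddings}, that is, of $\Q$-algebra embeddings $\iota: \E \to \B$ with $\iota^{-1}(\vO)=L$. Let $m(L,\vO)$ be the number of its orbits under conjugation by $\vO^1$. The \emph{Eichler symbol} $e_p(L)$ equals $1$ if $p$ divides the conductor of $L$. Otherwise it equals $1$, $0$ or $-1$ according as $p$ is split, ramified or inert in $\E$. Let $h(L)$ be the class number of $L$, and let $h^+(L) := 2h(L)/\lvert \mathrm{N}_{\E/\Q}(L^\times) \rvert$ be the narrow class number.

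\begin{theorem}[Eichler] \label{thm: Eichler}
	If $\vO \subset \B$ is an Eichler order of square-free level $d$ (a maximal order when $d=1$), then
	$$ m(L,\vO) = h^+(L) \prod_{p \mid D_\B} \bigl(1-e_p(L)\bigr) \prod_{p \mid d} \bigl(1+e_p(L)\bigr). $$
\end{theorem}
\begin{proof}
	See \cite[Th\'eor\`eme III.5.11]{Vi80} and its corollaries, or \cite[Chapter 30]{Vo21}. We recall the textbook deduction from local embedding numbers and strong approximation, both of which are also inputs of \cite{TWYY}.

	By \cite[Th\'eor\`emes II.3.1 and II.3.2]{Vi80}, the number $m_p$ of $\vO_p^\times$-classes of optimal embeddings of $L_p$ into $\vO_p$ is $1-e_p(L)$ for $p \mid D_\B$, is $1+e_p(L)$ for $p \mid d$, and is $1$ otherwise. If $\E$ does not embed in $\B$, then some $p \mid D_\B$ splits in $\E$ and both sides vanish. Otherwise fix $\E \subset \B$, denote finite adelic completions by hats, and put $S := \{ g \in \widehat{\B}^\times \mid \widehat{\E} \cap g\widehat{\vO}g^{-1} = \widehat{L} \}$. Strong approximation gives $\widehat{\B}^\times = \B^\times \widehat{\vO}^\times$ and $\nu(\vO^\times)=\{\pm1\}$. The first equality and the Skolem--Noether theorem identify $\Op(L,\vO)/\vO^\times$ with $\E^\times \backslash S/\widehat{\vO}^\times$. This set maps onto $\widehat{\E}^\times \backslash S/\widehat{\vO}^\times$, which has $\prod_p m_p$ elements, and each fibre has $\lvert \E^\times \backslash \widehat{\E}^\times/\widehat{L}^\times \rvert = h(L)$ elements. Finally the stabilizer of $\iota$ in $\vO^\times$ is $\iota(L^\times)$, so each $\vO^\times$-orbit splits into $2/\lvert \mathrm{N}_{\E/\Q}(L^\times) \rvert$ orbits of $\vO^1$.
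\end{proof}

Write $1-e_p(L) = 2-(1+e_p(L))$ and expand the product over $p \mid D$. With $\mu$ the M\"obius function and $\tau$ the divisor function, we obtain for every $L$
\begin{equation} \label{eq: EmbRel}
	m(L,\vO_\D) = \sum_{d \mid D} \mu(d)\,\tau(D/d)\, m(L,\vO_d).
\end{equation}

\subsection{The Level as a Trace Condition}

If $p \nmid D$, then $\vO_{\D,p} \simeq \Mat_2(\Z_p)$, so $\idlN_p = p^{n_p}\vO_{\D,p}$ for some $n_p \geq 0$. If $p \mid D$, then $\vO_{\D,p}$ is the ring of the valuation $v_p \circ \nu$ on the division algebra $\D_p$ (see \cite[\S 13.3]{Vo21}), so $\idlN_p = \{ \xi \mid v_p(\nu(\xi)) \geq n_p \}$ for some $n_p \geq 0$. A lattice is determined by its completions, and therefore
\begin{equation} \label{eq: Ideal}
	\idlN = \left\{ \xi \in M\vO_\D \ \middle| \ \nu(\xi) \in Q\Z \right\}, \qquad M := \prod_{p \nmid D} p^{n_p}, \quad Q := \prod_{p \mid D} p^{n_p}.
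\end{equation}
We fix these integers $M$ and $Q$, and impose the same two conditions in every order.

\begin{definition} \label{def: X}
	(1) For an order $\vO$, let $X_\vO$ be the image in $\Gamma_\vO$ of the conjugation-invariant set
	$$ X^1_\vO := \left\{ \gamma \in \vO^1 \ \middle| \ \gamma-1 \in M\vO, \ \ \Tr(\gamma) \equiv 2 \pmod{Q} \right\}. $$
	We abbreviate $X_\D := X_{\vO_\D}$ and $X_d := X_{\vO_d}$.

\noindent (2) For a lattice $\Gamma$ and a conjugation-invariant subset $X \subset \Gamma$, put
	$$ \Psi_\Gamma(x;X) := \sum_{[\gamma]:\ N(\gamma) \leq x} \id_X(\gamma)\,\Lambda_\Gamma(\gamma). $$
\end{definition}

\begin{lemma} \label{lem: X}
	(1) We have $X_\D = \Gamma_\D(\idlN)$.

\noindent (2) Each $X_d$ is a finite union of congruence subgroups of $\PSL_2(\Z)$.
\end{lemma}
\begin{proof}
	(1) Apply \eqref{eq: Ideal} to $\xi=\gamma-1$ and use \eqref{eq: NormTrace}.

\noindent (2) Let $\gamma \in X^1_{\vO_d}$ and $k \geq 1$. Then $\gamma^k-1 = (\gamma-1)(1+\gamma+\dots+\gamma^{k-1})$ lies in $M\vO_d$, and its norm is a multiple of $\nu(\gamma-1)$. So $\gamma^k \in X^1_{\vO_d}$ by \eqref{eq: NormTrace}. Moreover, whether a matrix of $\SL_2(\Z)$ lies in $X^1_{\vO_d}$ depends only on its reduction modulo $dMQ$. Hence $X^1_{\vO_d}$ is the preimage of a union of cyclic subgroups of the finite group $\SL_2(\Z/dMQ\Z)$.
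\end{proof}

\begin{proposition} \label{prop: Match}
	For all $x$ we have
	$$ \Psi_{\Gamma_\D}(x;X_\D) = \sum_{d \mid D} \mu(d)\,\tau(D/d)\, \Psi_{\Gamma_0(d)}(x;X_d). $$
\end{proposition}
\begin{proof}
	Let $\vO \subset \B$ be $\vO_\D$ or one of the $\vO_d$. A hyperbolic element of $\Gamma_\vO$ has a unique lift $\gamma \in \vO^1$ of trace $t \geq 3$, and two such elements are conjugate in $\Gamma_\vO$ exactly when these lifts are conjugate in $\vO^1$. Let $u = (t+\sqrt{t^2-4})/2$. Since $t^2-4$ is not a square, $u \mapsto \gamma$ defines an embedding $\iota$ of the real quadratic field $\Q(u)$ into $\B$. It is optimal for exactly one order, namely $L := \iota^{-1}(\vO)$. Thus $\gamma = \iota(u)$ sets up a bijection between the hyperbolic classes of $\Gamma_\vO$ and the triples $(L,u,[\iota])$, where $L \subset \R$ is a real quadratic order, $u>1$ is a unit of $L$ of norm one, and $[\iota] \in \Op(L,\vO)/\vO^1$.

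	The contribution of such a class depends only on $(L,u)$. Indeed, $N(\gamma)=u^2$. The centralizer of $\gamma$ in $\vO^1$ is $\iota(\pm\varepsilon_L^\Z)$, where $\varepsilon_L$ is the least unit of $L$ of norm one that exceeds $1$, so $N(\gamma_0)=\varepsilon_L^2$. Lastly, for $s=\pm1$ optimality shows that $(s\gamma-1)/M \in \vO$ if and only if $(su-1)/M \in L$. So the class lies in $X_\vO$ if and only if
\begin{equation} \label{eq: Cond}
	su-1 \in ML \quad \text{and} \quad s(u+u^{-1}) \equiv 2 \pmod{Q} \qquad \text{for some } s \in \{\pm1\}.
\end{equation}
	Consequently
	$$ \Psi_{\Gamma_\vO}(x;X_\vO) = \sum_{(L,u)} m(L,\vO)\, \frac{2\log\varepsilon_L}{1-u^{-2}}, $$
	the sum being over the finitely many pairs that satisfy $u^2 \leq x$ and \eqref{eq: Cond}. On the right only $m(L,\vO)$ depends on $\vO$, and \eqref{eq: EmbRel} finishes the proof.
\end{proof}

\section{Unions of Subgroups}

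\begin{lemma} \label{lem: Union}
	Let $H_1,\dots,H_r$ be subgroups of finite index in a lattice $\Gamma < \PSL_2(\R)$. Suppose that their union $X$ is invariant under conjugation by $\Gamma$, and write $H_I := \bigcap_{i \in I} H_i$. Then
	$$ \Psi_\Gamma(x;X) = \sum_{\emptyset \neq I \subset \{1,\dots,r\}} \frac{(-1)^{\lvert I \rvert-1}}{[\Gamma:H_I]}\, \Psi_{H_I}(x). $$
\end{lemma}
\begin{proof}
	Let $H<\Gamma$ have finite index. For hyperbolic $\gamma \in \Gamma$ put $F_H(\gamma) := \{ gH \in \Gamma/H \mid g^{-1}\gamma g \in H \}$. Sending $gH$ to the $H$-class of $g^{-1}\gamma g$ maps $F_H(\gamma)$ onto the set of conjugacy classes of $H$ contained in $[\gamma]$. The fibres are the orbits of the centralizer $\langle\gamma_0\rangle$. If the orbit of $gH$ has length $\ell$, then the centralizer of $g^{-1}\gamma g$ in $H$ is generated by $g^{-1}\gamma_0^\ell g$, so that $\Lambda_H(g^{-1}\gamma g) = \ell\,\Lambda_\Gamma(\gamma)$. Summing over the orbits and then over the classes $[\gamma]$ of $\Gamma$, we get
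\begin{equation} \label{eq: Cover}
	\Psi_H(x) = \sum_{[\gamma]:\ N(\gamma) \leq x} \lvert F_H(\gamma) \rvert\, \Lambda_\Gamma(\gamma).
\end{equation}
	Now evaluate the inclusion--exclusion identity $\id_X = \sum_{I \neq \emptyset} (-1)^{\lvert I \rvert-1}\id_{H_I}$ at $g^{-1}\gamma g$, and average over $g \in \Gamma/(H_1 \cap \dots \cap H_r)$. As $X$ is conjugation-invariant, this gives
	$$ \id_X(\gamma) = \sum_{I \neq \emptyset} (-1)^{\lvert I \rvert-1}\, \frac{\lvert F_{H_I}(\gamma) \rvert}{[\Gamma:H_I]}. $$
	Multiply by $\Lambda_\Gamma(\gamma)$, sum over the classes of norm at most $x$, and apply \eqref{eq: Cover}.
\end{proof}

\section{Proof of Main Theorem}

As in \cite{TWYY}, the error term comes from the following result for the modular group.

\begin{theorem}[{\cite[Corollary 1.2]{LRS95}}] \label{thm: LRS}
	Every congruence subgroup of $\PSL_2(\Z)$ has exponent $7/10$ in the sense of \eqref{eq: Exp}.
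\end{theorem}

\noindent The passage from \cite{LS95} to congruence subgroups is only indicated in \cite{LRS95}. A detailed proof, with a smaller exponent, is given in \cite[Corollary 1.3]{AR1}.

\begin{proof}[Proof of Theorem \ref{thm: Main}]
	The group $\Gamma_\D(\idlN)$ is normal of finite index in $\Gamma_\D$, and it equals $X_\D$ by Lemma \ref{lem: X} (1). So Lemma \ref{lem: Union} with $r=1$ and Proposition \ref{prop: Match} give
\begin{equation} \label{eq: Rel}
	\Psi_{\Gamma_\D(\idlN)}(x) = [\Gamma_\D:\Gamma_\D(\idlN)] \sum_{d \mid D} \mu(d)\,\tau(D/d)\, \Psi_{\Gamma_0(d)}(x;X_d).
\end{equation}
	By Lemma \ref{lem: X} (2), we may apply Lemma \ref{lem: Union} to each term on the right. Finite intersections of congruence subgroups are congruence subgroups. Hence there are finitely many congruence subgroups $\Gamma_j < \PSL_2(\Z)$ and numbers $a_j \in \Q$, all independent of $x$, such that
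\begin{equation} \label{eq: Comb}
	\Psi_{\Gamma_\D(\idlN)}(x) = \sum_j a_j\, \Psi_{\Gamma_j}(x).
\end{equation}
	Divide by $x$ and let $x \to \infty$. By \eqref{eq: Weak} we find $\sum_j a_j=1$. Theorem \ref{thm: LRS} now yields $\Psi_{\Gamma_\D(\idlN)}(x) = x+O(x^{7/10+\epsilon})$. The estimate for $\pi_{\Gamma_\D(\idlN)}$ follows from the equivalence in \eqref{eq: Exp}.
\end{proof}

\begin{remark}
	Identity \eqref{eq: Comb} is exact. It therefore recovers the principal congruence case of \cite[Conjecture 1.2]{TWYY}, and shows that $\Gamma_\D(\idlN)$ inherits any exponent valid for all congruence subgroups of $\PSL_2(\Z)$. This applies to the exponent $25/36$ of \cite{AR1} and to its improvement in \cite{AR3}. We do not reprove the local matching of \cite{TWYY}, nor the results of \cite{AR2} on non-principal subgroups.
\end{remark}

\begin{remark}
	As an illustration take $D=6$ and let $\idlN$ be the prime ideal above $2$. Then $M=1$, $Q=2$ and $[\Gamma_\D:\Gamma_\D(\idlN)]=3$. For even $d$ we have $X_d=\Gamma_0(d)$. For odd $d$ the set $X_d$ is the union of three conjugates of $\Gamma_0(2d)$, any two of which meet in $\Gamma(2) \cap \Gamma_0(d)$. So \eqref{eq: Rel} becomes
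	$$ \Psi_{\Gamma_\D(\idlN)} = 6\,\Psi_{\Gamma_0(2)} - 4\,\Psi_{\Gamma(2)} - 3\,\Psi_{\Gamma_0(6)} + 2\,\Psi_{\Gamma(2) \cap \Gamma_0(3)}, $$
	in agreement with the relation obtained from orbital integrals in \cite[\S 4]{TWYY}.
\end{remark}

\end{document}
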